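\documentclass[11pt]{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Chains of source complexes in mass-action systems:\\
A short proof of the dependency one theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependency one theorem of Deshpande and M\"uller gives conditions under
which a mass-action system has exactly one positive equilibrium in each
compatibility class. Its known proof rests on a parametrization theorem and a
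product theorem for general polynomial systems.

We give a direct proof that needs neither. Once the source complexes of each
subnetwork are arranged in a chain, the equilibrium equations become a linear
system for the logarithms of the concentrations. Its right-hand side depends
monotonically on one parameter per subnetwork, and exactly one right-hand side
is consistent. The proof takes about a page, Birch's theorem included, and uses
only linear algebra and calculus. It covers the theorem in full. Finally, we
use the same chains to deduce Feinberg's extended deficiency one theorem in
half a page.
\end{abstract}

\section{Introduction}

Reaction networks with {\em mass-action kinetics} are a standard source of
polynomial dynamical systems in chemistry and biology. Their trajectories stay
in affine subspaces, and a basic question is how many positive equilibria lie
in each of the resulting {\em compatibility classes}.

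The classical answers are phrased in terms of the {\em deficiency}. By the work
of Horn, Jackson, and Feinberg~\cite{HJ72,H72,F72}, a weakly reversible network
of deficiency zero has exactly one positive equilibrium per class. Feinberg's
deficiency one theorem~\cite{F87,F95} reaches the same conclusion, provided
that some positive equilibrium exists, for networks made of independent
subnetworks that have deficiency at most one and a single absorbing strong
component.

Deshpande and M\"uller~\cite{DM} replaced the deficiency by the
{\em monomial dependency}, which involves only the source complexes, and
replaced the condition on the graph by conditions on dimensions and signs.
Their {\em dependency one theorem} \cite[Theorem~14]{DM} contains Feinberg's
theorem. It also applies to networks such as
\begin{equation} \label{eq:network}
0 \leftarrow X_1 \rightleftarrows X_1+X_2 \to X_2 \rightleftarrows 3X_1 ,
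\end{equation}
with deficiency two and two absorbing strong components. Their proof starts
from two results of M\"uller and Regensburger~\cite{MRa,MRb}: a parametrization
of the positive solutions of a polynomial system by a solution set on a
polytope, and a product theorem for that set. It treats one class of monomials,
then several classes, then networks, and ends by quoting Birch's theorem.

In this work, we prove the dependency one theorem directly. We list the source
complexes $y_1,\ldots,y_m$ of a subnetwork in the order that appears in the
sign condition and consider the {\em links} $y_i-y_{i+1}$ of this chain. Two
observations then suffice.
\begin{itemize}
\item
The equilibrium equations prescribe the monomials $x^{y_i-y_{i+1}}$ as
nondecreasing functions of one parameter.
\item
The partial sums in the sign condition are the coefficients of the only linear
relation among the links.
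\end{itemize}
Hence the prescribed values are consistent for exactly one value of the
parameter. What remains is a binomial system, which we solve within each
compatibility class by minimizing a convex function. All subnetworks are
handled in one linear system, so no product theorem is required.

The ingredients have precedents. Reducing a system with one affine dependency
to a scalar equation is a case of Gale duality~\cite{BS07}. Our scalar equation
is the logarithm of the one in~\cite{DM}. Bihan, Dickenstein, and Forsg{\aa}rd
already write it in terms of consecutive ratios and partial sums, in the proof
of their Descartes' rule for circuits~\cite{BDF21}. Summation by parts is used
in~\cite{F95,MRb,DM}, and chain graphs describe complex-balanced equilibria
in~\cite{M23}. Our contribution is the shorter route: we sum by parts on the
complexes themselves, and this one step produces the scalar equations,
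decouples them, and displays their monotonicity. The logical structure is as
follows.

\begin{center}
\begin{tabular}{ccc}
Theorem~\ref{thm:main} (dependency one) & $\leftarrow$ &
Lemma~\ref{lem:binomial} (binomial systems) \\
$\downarrow$ \\
Theorem~\ref{thm:def} (deficiency one) & $\leftarrow$ &
kernel of the graph Laplacian
\end{tabular}
\end{center}

\subsubsection*{Organization of the work}

Section~\ref{sec:binomial} contains the classical lemma on binomial systems,
with its proof, and Section~\ref{sec:networks} fixes the terminology for
networks. In Section~\ref{sec:main}, we state and prove the dependency one
theorem. The last two sections are not needed for that proof: in
Section~\ref{sec:def}, we deduce the deficiency one theorem, and in
Section~\ref{sec:example}, we work through network~\eqref{eq:network}.

\subsubsection*{Notation}

We write $\R_>$ for the positive reals, $\ones$ for a vector of ones, and
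$\cdot$ and $\circ$ for the scalar and the entrywise product. Inverses,
exponentials, and logarithms of vectors are taken entrywise. For $x\in\R^n_>$
and $y\in\R^n$, we set $x^y=e^{y\cdot\ln x}$. For a matrix $Y$ with columns
$y_i$, the vector $x^Y$ has the entries $x^{y_i}$.

\section{Previous results on binomial systems} \label{sec:binomial}

The first part of the following lemma is known as Wegscheider's condition in
the theory of detailed balance~\cite{F89}. The second part is Birch's
theorem~\cite{B63}, see also \cite[Lemma~4B]{HJ72}. We include the standard
proof.

\begin{lemma} \label{lem:binomial}
Let $M\in\R^{n\times r}$ and $\kappa\in\R^r$. The system
$M^\trans\ln x=\kappa$ has a solution $x\in\R^n_>$ if and only if
$\kappa\perp\ker M$. In this case, it has exactly one positive solution in
$x'+\im M$, for each $x'\in\R^n_>$.
\end{lemma}

\begin{proof}
The first claim is the identity $\im M^\trans=(\ker M)^\perp$. If there are
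solutions, their logarithms form a coset $U$ of $(\im M)^\perp$. In
\[
\varphi(u)=\sum_{\nu=1}^n \big(e^{u_\nu}-x'_\nu u_\nu\big),
\]
each summand is strictly convex and tends to $+\infty$ as $u_\nu\to\pm\infty$.
So the restriction of $\varphi$ to $U$ has exactly one critical point, its
minimizer. A point $u\in U$ is critical if and only if
$\nabla\varphi(u)=e^u-x'$ lies in $\im M$.
\end{proof}

\section{Reaction networks} \label{sec:networks}

We use the setting of~\cite{DM}. A {\em mass-action system} consists of a
finite simple digraph $(V,E)$, distinct {\em complexes} $y(a)\in\R^n$ for
$a\in V$, and {\em rate constants} $k_{a\to a'}>0$ for the edges. A vertex with
an outgoing edge is a {\em source}. The dynamics is
\[
\dot x=\sum_{(a\to a')\in E} k_{a\to a'}\,x^{y(a)}\big(y(a')-y(a)\big).
\]
The {\em kinetic matrix} $\Gamma$ has one column per source $a$, namely the
coefficient vector of $x^{y(a)}$ in this sum. Its image $K$ is the
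{\em kinetic subspace}. It is contained in the {\em stoichiometric subspace}
$S$, the span of the vectors $y(a')-y(a)$ over all edges. For $x'\in\R^n_>$,
the positive points of $x'+K$ and of $x'+S$ form a {\em kinetic} and a
{\em stoichiometric compatibility class}, respectively.

\subsection*{Independent subnetworks}

A partition of $E$ into $\ell$ nonempty parts defines $\ell$
{\em subnetworks}, which may share vertices. Subnetwork $j$ has its own
$\Gamma_j$, $K_j$, and $S_j$. We collect its $m_j$ source complexes in the
matrix $Y_j=(y^j_1,\ldots,y^j_{m_j})$, so that
\[
\dot x=\Gamma_1\,x^{Y_1}+\cdots+\Gamma_\ell\,x^{Y_\ell}.
\]
The subnetworks are {\em independent} if $S=S_1\oplus\cdots\oplus S_\ell$.
Since $\im\Gamma_j\subseteq S_j$, independence gives, as in~\cite{F87},
\begin{equation} \label{eq:split}
\Gamma_1\xi^1+\cdots+\Gamma_\ell\,\xi^\ell=0
\quad\iff\quad
\Gamma_j\,\xi^j=0 \ \text{ for all } j .
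\end{equation}

Let $L_j$ be the span of the differences of the columns of $Y_j$, and let
$L=L_1+\cdots+L_\ell$. The {\em monomial dependencies} are the numbers
\[
d_j=m_j-1-\dim L_j
\qquad\text{and}\qquad
d=\sum_{j=1}^\ell (m_j-1)-\dim L .
\]
Thus $d_j$ is the dimension of the space of {\em affine dependencies} of $Y_j$,
that is, of vectors $b$ with $Y_j\,b=0$ and $\ones\cdot b=0$.

\section{Dependency one mass-action systems} \label{sec:main}

We first introduce the data that enter the sign condition.

\begin{definition} \label{def:chain}
Consider a subnetwork with $d_j\le1$ and $\dim K_j=\dim L_j$ such that
$\ker\Gamma_j$ contains a positive vector. Then
$\dim\ker\Gamma_j=m_j-\dim L_j=d_j+1$. So the set $P_j$ of positive vectors in
$\ker\Gamma_j$ with entry sum one is a point or a bounded open segment. We
write it as
\[
P_j=\{\,p^j\circ(\ones+t\,q^j)\mid -1<t<1\,\}.
\]
If $d_j=0$, then $p^j$ is that point and $q^j=0$. If $d_j=1$ and the segment
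has endpoints $v,v'$, then $p^j=(v+v')/2$ and $q^j=(v-v')\circ(v+v')^{-1}$.

Let $d_j=1$. Both endpoints are nonnegative and have a zero entry, so we can
number the sources such that
\[
1=q^j_1\ge\cdots\ge q^j_{m_j}=-1 .
\]
An index $i$ is a {\em descent} if $q^j_i>q^j_{i+1}$. For a nonzero affine
dependency $b^j$ of $Y_j$, put
\[
\beta^j_i=b^j_1+\cdots+b^j_i , \qquad i=1,\ldots,m_j-1 .
\]
The {\em sign condition} requires that, possibly after replacing $b^j$ by
$-b^j$, we have $\beta^j_i\ge0$ at all descents and $\beta^j_i>0$ at the first
and the last descent.
\end{definition}

This is the condition of~\cite{DM}. There, the entries of $b^j$ with equal
values of $q^j$ are added up to numbers $\bar b_1,\ldots,\bar b_\omega$. The
partial sums $\bar b_1+\cdots+\bar b_i$ with $i<\omega$ must be all nonnegative
or all nonpositive, and $\bar b_1\bar b_\omega<0$ must hold. These partial sums
are the values of $\beta^j$ at the descents. The first is $\bar b_1$, and the
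last is $-\bar b_\omega$.

\begin{theorem}[dependency one; {\cite[Theorem~14]{DM}}] \label{thm:main}
Suppose that a mass-action system with $\ell$ independent subnetworks satisfies
the following.
\begin{enumerate}
\item[(I)]
The kernel of $(\Gamma_1\ \cdots\ \Gamma_\ell)$ contains a positive vector.
Equivalently, by~\eqref{eq:split}, each $\ker\Gamma_j$ does.
\item[(II)]
$d=d_1+\cdots+d_\ell$.
\item[(III)]
Each subnetwork has $d_j\le1$ and $\dim K_j=\dim L_j$, and those with $d_j=1$
satisfy the sign condition.
\end{enumerate}
Then $x'+L$ contains exactly one positive equilibrium, for each $x'\in\R^n_>$.
In particular, there is exactly one positive equilibrium in each kinetic
compatibility class if (IVa)~$L=K$, and in each stoichiometric compatibility
class if (IVb)~$L=S$.
\end{theorem}

\begin{proof}
By~\eqref{eq:split}, a point $x\in\R^n_>$ is an equilibrium if and only if each
$x^{Y_j}$ is proportional to a point of $P_j$. Two positive vectors are
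proportional if and only if their consecutive entries have the same ratios.
Hence $x$ is an equilibrium if and only if, for some $t\in(-1,1)^\ell$,
\begin{equation} \label{eq:chain}
(y^j_i-y^j_{i+1})\cdot\ln x
=\kappa^j_i(t_j)
:=\ln\frac{p^j_i\,(1+t_j\,q^j_i)}{p^j_{i+1}\,(1+t_j\,q^j_{i+1})}
\qquad\text{for all $j$ and all $i<m_j$.}
\end{equation}
Write this system as $M^\trans\ln x=\kappa(t)$. The columns of $M$ are the
links $y^j_i-y^j_{i+1}$, so $\im M=L$ and $\dim\ker M=d$. By
Lemma~\ref{lem:binomial}, it is enough to show that exactly one of the vectors
$\kappa(t)$ is orthogonal to $\ker M$.

Each subnetwork with $d_j=1$ yields a nontrivial relation among its own links,
\[
\sum_{i<m_j}\beta^j_i\,(y^j_i-y^j_{i+1})=\sum_{i\le m_j} b^j_i\,y^j_i=0 .
\]
These relations involve disjoint sets of columns of $M$. By~(II), there are $d$
of them, so they form a basis of $\ker M$. Thus $\kappa(t)\perp\ker M$ means
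that
\begin{equation} \label{eq:scalar}
\sum_{i<m_j}\beta^j_i\,\kappa^j_i(t_j)=0
\qquad\text{for all $j$ with $d_j=1$.}
\end{equation}

Fix such a $j$ and omit it from the notation. The ratio $(1+tq_i)/(1+tq_{i+1})$
has derivative $(q_i-q_{i+1})/(1+tq_{i+1})^2$. So $\kappa_i$ is strictly
increasing if $i$ is a descent, and constant otherwise. At the first descent,
$q_i=1$, and hence $\kappa_i\to-\infty$ as $t\to-1$. At the last descent,
$q_{i+1}=-1$, and hence $\kappa_i\to+\infty$ as $t\to1$. By the sign condition,
every term of~\eqref{eq:scalar} is nondecreasing, and these two descents have
positive weights. The sum therefore increases continuously and strictly from
$-\infty$ to $+\infty$, and it has exactly one zero.

So \eqref{eq:scalar} determines $t_j$ whenever $d_j=1$. If $d_j=0$, then
$\kappa^j$ does not depend on $t_j$. Hence exactly one vector $\kappa(t)$ is
orthogonal to $\ker M$.
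\end{proof}

\begin{remark}[on the statement]
In case (IVb), condition (II) can be omitted. Indeed, by (III) and
independence,
\[
\dim L\le\sum_j\dim L_j=\sum_j\dim K_j\le\sum_j\dim S_j=\dim S=\dim L .
\]
So $\dim L=\sum_j\dim L_j$, which is (II).
\end{remark}

\begin{remark}[on the proof]
The network enters only through~\eqref{eq:split}. Multiplying the monomials by
positive parameters merely adds constants to the functions $\kappa^j_i$. The
proof therefore applies equally to the parametrized polynomial systems
of~\cite[Theorem~8]{DM}.
\end{remark}

\section{Deficiency one mass-action systems} \label{sec:def}

A strong component of a digraph is {\em absorbing} if no edge leaves it, and a
network is {\em weakly reversible} if all its strong components are absorbing.
A connected subnetwork with vertex set $V_j$ has {\em deficiency}
$\delta_j=|V_j|-1-\dim S_j$. The {\em Laplacian} $\Lap$ of a network or
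subnetwork is given by
\[
(\Lap w)_a=\sum_{a'\to a}k_{a'\to a}\,w_{a'}-\sum_{a\to a'}k_{a\to a'}\,w_a .
\]
If $Y$ is the matrix of all its complexes, then its kinetic matrix consists of
the source columns of $Y\Lap$, and the other columns of $Y\Lap$ vanish. In this
section only, we use a standard result~\cite[Appendix]{FH77}: {\em $\ker\Lap$
has a basis of nonnegative vectors whose supports are the absorbing strong
components.}

\begin{theorem}[deficiency one; \cite{F87,F95}] \label{thm:def}
Suppose that a mass-action system has independent subnetworks, each with
exactly one absorbing strong component and with $\delta_j\le1$. If the system
has a positive equilibrium or is weakly reversible, then each stoichiometric
compatibility class contains exactly one positive equilibrium.
\end{theorem}

\begin{proof}
A positive equilibrium gives (I). Under weak reversibility, the Laplacian of
the whole network has a positive kernel vector $w$. The restrictions $w^j$ of
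$w$ to the sources of the subnetworks satisfy $\sum_j\Gamma_jw^j=Y\Lap w=0$,
which again gives (I). We show that every subnetwork satisfies (III) and
$L_j=S_j$. Independence then yields (II) and (IVb), and Theorem~\ref{thm:main}
applies.

Fix a subnetwork and omit $j$. It is connected, and $\ker\Lap$ is spanned by
one nonnegative vector. Hence $\im\Lap=\ones^\perp$ and $K=S$. A non-source
vertex is an absorbing strong component, so there is at most one. If there is
none, then $L=S$ and $d=\delta$. If there is one, say $a$, extend a positive
vector of $\ker\Gamma$ by $w_a=0$ to a vector $w$. Then $\Lap w$ is an affine
dependency of $Y$ with $(\Lap w)_a>0$. So $y(a)$ lies in the affine hull of the
source complexes, whence $L=S$ and $d=\delta-1\le0$.

It remains to check the sign condition when $d=1$. In this case all vertices
are sources, and we number them as in Definition~\ref{def:chain}. For $-1<s<1$,
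the vector $w=p\circ(q-s\ones)$ lies in $\ker\Gamma$. So $\Lap w=\lambda(s)\,b$
for an affine function $\lambda$. Since $w$ has entries of both signs,
$\Lap w\ne0$, and thus $\lambda$ has constant sign on $(-1,1)$. Given a descent
$i$, choose $s$ with $q_i>s>q_{i+1}$. Then $w_a>0$ for $a\le i$ and $w_a<0$ for
$a>i$. Adding the first $i$ entries of $\Lap w$ gives
\[
\lambda(s)\,\beta_i
=\sum_{\substack{a\to a'\\ a>i\ge a'}}k_{a\to a'}\,w_a
-\sum_{\substack{a\to a'\\ a\le i<a'}}k_{a\to a'}\,w_a<0 ,
\]
since, by connectedness, at least one of the two sums is nonempty. So the
values of $\beta$ at the descents are nonzero and have a common sign.
\end{proof}

\begin{remark}[on the proof]
The second paragraph follows \cite[Lemma~19]{DM}. The third is a short form of
the cut argument behind Feinberg's ``second salt theorem''~\cite{F19}, cf.\
\cite[Lemma~20]{DM}.
\end{remark}

\section{Example} \label{sec:example}

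We return to network~\eqref{eq:network}, which is Example~2 in~\cite{DM}, and
set all rate constants to one. Here $\ell=1$, $d=1$, and $K=L=S=\R^2$. With the
sources in the order $X_1$, $X_1+X_2$, $X_2$, $3X_1$, we have
\[
\Gamma=\begin{pmatrix}-1&-1&3&-3\\ 1&-1&-1&1\end{pmatrix},
\qquad
p=\tfrac18(2,1,3,2)^\trans,
\qquad
q=(1,1,-\tfrac13,-1)^\trans .
\]
The affine dependency $b=(1,2,-2,-1)^\trans$ has partial sums
$\beta=(1,3,1)^\trans$, so the sign condition holds. After exponentiation,
system~\eqref{eq:chain} reads
\[
\frac1{x_2}=2,\qquad
x_1=\frac{1+t}{3-t},\qquad
\frac{x_2}{x_1^3}=\frac{3-t}{2(1-t)} .
\]
Raising these equations to the powers $1,3,1$ and multiplying them eliminates
$x$ and leaves
\[
1=\Big(\frac{1+t}{3-t}\Big)^3\,\frac{3-t}{1-t} .
\]
The right-hand side increases from $0$ to $\infty$ on $(-1,1)$. The only
solution is $t\approx0.484$, and the only positive equilibrium is
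$x\approx(0.590,\,0.5)$.

\end{document}
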